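\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\mE}{{\mathbb E}}
\newcommand{\mN}{{\mathbb N}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mT}{{\mathbb T}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Conditioning trees on additive functionals and on width]{Conditioning Galton-Watson trees on large additive functionals and on large width}
\author{Claude}
\date{Autonomous unpublished manuscript}

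\begin{abstract}
We condition an irreducible multi-type Galton-Watson tree on a large value of a vector-valued additive functional with a bounded local toll. Neither criticality nor any moment is assumed. In every interior direction, one tilted law decides the local behaviour. If its expected size is infinite, the conditioned trees converge to its Kesten tree. Otherwise every limit point has exactly one infinite node and no infinite spine. This extends Janson's dichotomy to several types and to all such functionals, and proves the condensation conjectured by Abraham, Bi and Delmas. We also answer a question of He by showing that the dichotomy fails for the width. A light-tailed sub-critical tree conditioned on large width has no local limit, but a circle of limit points of exponential growth. For regular heavy tails the limit is the condensation tree.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

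Kesten \cite{K86} showed that a critical or sub-critical Galton-Watson tree (GW tree) conditioned to reach a large height converges locally to a tree with a single infinite spine, now called \emph{Kesten's tree}. Jonsson and Stef\'ansson \cite{JS11} found a second kind of limit, the \emph{condensation tree}, which has a single node of infinite out-degree. Janson \cite{J12} then proved that, for the conditioning on total progeny, these two limits cover all offspring distributions. Abraham and Delmas \cite{AD14a,AD14b} extended this dichotomy to the number of nodes with out-degree in a given set, and He \cite{H17} obtained the same two limits by conditioning on the maximal out-degree.

It has remained unclear how general the dichotomy is. He \cite{H22} asked whether critical trees converge to Kesten's tree under every reasonable conditioning, and proved this for tail events of monotone functionals. Conditionings on an exact value have been treated one at a time, as for protected nodes in \cite{ABD17}. For multi-type trees, convergence to Kesten's tree was proved under various hypotheses in \cite{P16,S18,ADG18,BS26}. Th\'evenin \cite{T23} and Poudevigne and Th\'evenin \cite{PT25} reduced non-critical multi-type trees to critical ones, the latter for general linear conditionings and entire generating functions. None of these multi-type results reaches the condensation regime. Abraham, Bi and Delmas \cite{ABD26} conditioned one-type trees on several sub-populations at once. They settled the generic case, conjectured condensation in the non-generic case, and pointed to multi-type condensation as the missing step. Finally, \cite{H22} ends with an open problem: what is the local limit of a sub-critical GW tree conditioned on large width?

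In this paper we take an arbitrary irreducible GW tree with finitely many types, and an arbitrary functional
\[
A(\bt)=\sum_{u\in\bt}a(\text{sub-tree of $\bt$ above $u$})\in\mZ^d
\]
whose toll $a$ is bounded and sees only a fixed number of generations. Examples are linear combinations of the numbers of nodes of each type, sub-populations, protected nodes, occurrences of given patterns, and any finite list of these. We condition on $A=k_n$, where $k_n$ goes to infinity in any direction interior to the cone of possible directions. A variational problem selects a tilted law $Q$ on finite trees. Theorem \ref{MainA}, our main result, says that the conditioned trees converge to the Kesten tree of $Q$ if $Q$ has infinite expected size, and that otherwise every limit point has exactly one infinite node and no infinite spine.

When the toll depends only on the types of a node and of its children, Theorem \ref{MainB} identifies these limit points as multi-type condensation trees and gives a criterion for convergence. The criterion always holds for one type, which proves the conjecture of \cite{ABD26} in all interior directions. With two types convergence can fail, even for the total progeny (Remark \ref{rem:example}). So the dichotomy has to be stated in terms of limit points.

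The width behaves differently. Let $f$ be a sub-critical one-type generating function with radius of convergence $R$. We prove in Theorem \ref{MainC} that if $R=\infty$ or $f(R)>R$, then the tree conditioned on width larger than $n$ \emph{does not converge}. This covers the bounded, Poisson and geometric distributions. The limit points form a circle of mutually singular laws on trees of exponential growth. If $R=1$ or $f(R)<R$, then under a standard regularity condition on the tail the limit exists. It is the condensation tree when $R=1$, and a new, inhomogeneous tree with one infinite node when $R>1$.

As for the methods, Theorem \ref{MainA} uses no local limit theorem. A convolution inequality shows that under $Q$ the conditioning has probability $e^{-o(n)}$. An insertion argument, modelled on Kesten's pattern theorem \cite{K63}, provides linearly many regeneration nodes. Laws of large numbers then survive the conditioning, and exact counting gives the local limit, in the spirit of \cite{J12}. Cutting a multi-type tree into blocks is an idea of \cite{M08,St22,BS26}, and the convex geometry of tiltings was studied in \cite{PT25} for entire generating functions.

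Section \ref{sec:prel} introduces the functionals, the tilted laws and the limit trees. Sections \ref{sec:tailA} and \ref{sec:tailW} study the tails of additive functionals and of the width. Section \ref{sec:main} contains the three main theorems.

\section{Preliminaries}\label{sec:prel}

We write $\mN^*=\{1,2,\ldots\}$. The letter $C$ denotes a constant that may change from line to line and depends only on the fixed data.

\subsection{Discrete trees and local convergence}

Let $\mathcal U=\bigcup_{n\ge0}(\mN^*)^n$ and let $I$ be a finite set of types. A tree is an ordered rooted tree $\bt\subset\mathcal U$, with infinite out-degrees allowed as in \cite{AD14b}, in which each node $u$ has a type $e(u)\in I$. The \emph{word} $w_u$ of $u$ is the list of the types of its children. A finite word $w$ has length $|w|$ and contains $w^{(j)}$ letters $j$. We write $|\bt|$ for the number of nodes, $\cS_u\bt$ for the sub-tree above $u$, and $r_h(\bt)$ for the restriction to heights at most $h$. Let $\mT_1$ be the set of trees with exactly one infinite spine and no infinite node, and $\mT_2$ the set of trees with exactly one infinite node and no infinite spine.

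Trees converge locally if, for each $u\in\mathcal U$, the presence and the type of $u$ are eventually constant. The set of trees is compact and metrizable, so every sequence of random trees has limit points in distribution. In the same way the set of finite and infinite words is compact. Finite trees and finite words are isolated points.

The following counting formula is a form of the multivariate cyclic lemma \cite{CL16}.

\begin{lemma}\label{count}
Consider finitely many distinguishable items, each with a type and a finite word. Let $N_i$ be the number of items of type $i$, and $K_{ij}$ the total number of letters $j$ in their words. Fix a list of root types in which each $j$ occurs $N_j-\sum_iK_{ij}$ times. The number of ways to arrange the items as the nodes of an ordered forest with these root types is
\[
\det(L)\prod_i(N_i-1)!,\qquad L=\operatorname{diag}(N_i)-K,
\]
where only types with $N_i\ge1$ are used as indices. With one type, $N$ items and $j$ roots, this number is $j(N-1)!$.
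\end{lemma}

\begin{proof}
We use induction on the number of items, the case of no item being trivial. If there is no root, the column sums of $L$ vanish and both sides are zero. Otherwise let $i$ be the type of the first root, choose the item placed there, and delete it. If its word is $w$, row $i$ of $L$ becomes $(L_{ij}-\delta_{ij}+w^{(j)})_j$. The sum of these rows over the $N_i$ choices is $N_i-1$ times row $i$ of $L$, which gives the formula if $N_i\ge2$. If $N_i=1$, column $i$ of $K$ vanishes, and removing the index $i$ does not change the determinant.
\end{proof}

\subsection{GW trees and additive functionals}\label{ss:GW}

An offspring distribution is a family $p=(p_i)_{i\in I}$ of probability distributions on finite words. The GW tree $\tau$ has a root of a fixed type $o$, and each node of type $i$ independently receives a word with law $p_i$. Our only assumption is the following.

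\begin{itemize}
\item[(H)] For all $i,j\in I$, a node of type $i$ has a strict descendant of type $j$ with positive probability, and it has finitely many descendants with positive probability. Some type has at least two children with positive probability.
\end{itemize}

A finite tree $\bt$, with any root type, is \emph{admissible} if $P(\bt)=\prod_{u\in\bt}p_{e(u)}(w_u)$ is positive. Fix $\ell\ge0$ and a bounded function $a$ from finite trees to $\mZ^d$ such that $a(\bt)$ depends only on $r_{\ell+1}(\bt)$. Set
\[
A(\bt)=\sum_{u\in\bt}a(\cS_u\bt).
\]
The event $\{A(\tau)=k\}$ includes the requirement that $\tau$ is finite. When $\ell=0$ the toll is a function $a(i,w)$ of the type and the word of the root.

The \emph{state} of $\bt$ is $r_\ell(\bt)$, and the state of a node $u$ is the state of $\cS_u\bt$. When $\ell=0$, states are types. Suppose that $\bs$ has root type $e(u)$, and let $\bt[u\leftarrow\bs]$ be obtained by replacing $\cS_u\bt$ with $\bs$. Outside $\cS_u\bt$, this changes the state or the toll of at most $\ell$ nodes, and of none if $\bs$ and $\cS_u\bt$ have the same state. In particular
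\begin{equation}\label{surgery}
\begin{gathered}
P(\bt[u\leftarrow\bs])P(\cS_u\bt)=P(\bt)P(\bs),\\
|A(\bt[u\leftarrow\bs])+A(\cS_u\bt)-A(\bt)-A(\bs)|\le C.
\end{gathered}
\end{equation}

Let $\Lambda\subset\mZ^d$ be the group generated by the differences $A(\bt)-A(\bt')$ over admissible trees with the same state. Let $\cC\subset\mR^d$ be the set of all limits of sequences $\varepsilon_nA(\bt_n)$, with $\varepsilon_n\downarrow0$ and $\bt_n$ admissible. We will see that $\cC$ is a convex cone. Fix an admissible tree $\bt_0$ with root type $o$ and height at least $\ell$, and a vector $\alpha\ne0$ in the relative interior of $\cC$. We call a sequence $(k_n)$, indexed by an infinite set of positive integers, \emph{regular} if
\[
k_n\in A(\bt_0)+\Lambda\qquad\text{and}\qquad k_n/n\to\alpha .
\]
All limits are taken along this index set. The first condition selects a congruence class. Since $\bt_0$ is arbitrary, the only classes left out are those that force the height to be less than $\ell$. When $\ell=0$ the condition follows from $\mP(A(\tau)=k_n)>0$. If $d=1$ and $a\ge0$ does not vanish on all admissible trees, then $\cC=[0,\infty)$ and we may take $k_n=n$.

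Let $\sigma_*$ be the state of $\bt_0$, and $\mT_*$ the set of admissible trees with this state. By (H), for any two types there is a tree in $\mT_*$ having nodes of these types at heights larger than $\ell$, neither being an ancestor of the other. Grafting at such a node gives, for each root type, an injection $\bt\mapsto\tilde\bt$ of the admissible trees into $\mT_*$ such that
\begin{equation}\label{embed}
\bt=\cS_y\tilde\bt\ \text{ for a fixed }y,\qquad P(\bt)\le CP(\tilde\bt),\qquad |A(\tilde\bt)-A(\bt)|\le C.
\end{equation}

A \emph{context} $\bc$ is obtained from an admissible tree by removing $\nu(\bc)\ge0$ disjoint sub-trees of state $\sigma_*$, leaving holes. Let $[\bc]$ be the set of trees $\bc[\bt_1,\ldots,\bt_{\nu(\bc)}]$ obtained by filling the holes with trees of $\mT_*$. States and tolls outside the holes do not depend on the filling. So, with $P(\bc)$ and $A(\bc)$ the contributions of these nodes,
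\begin{equation}\label{context}
P(\bc[\bt_1,\ldots])=P(\bc)\prod_iP(\bt_i),\qquad A(\bc[\bt_1,\ldots])=A(\bc)+\sum_iA(\bt_i).
\end{equation}
We fix a context $\bc_2$ with state $\sigma_*$ and two holes.

\subsection{Tilted laws and blocks}\label{ss:tilt}

For $\theta\in\mR^d$ put $\omega(\bt)=P(\bt)e^{\theta\cdot A(\bt)}$, and let $\Omega(\theta)$ be the sum of $\omega(\bt)$ over all admissible trees. Suppose that $\Omega(\theta)<\infty$. Let $Q$ be the probability proportional to $\omega$ on the trees with root type $o$ and $A(\bt)\in A(\bt_0)+\Lambda$. These two conditions depend only on the state. Let $Q_*$ be the probability proportional to $\omega$ on $\mT_*$, and put $\rho(k)=Q_*(A=k)$. For $k\in A(\bt_0)+\Lambda$,
\begin{equation}\label{same}
\dist(\tau\mid A(\tau)=k)=Q(\,\cdot\mid A=k),\qquad Q(A=k)\ge\rho(k)/C .
\end{equation}

Cutting a tree of $\mT_*$ at all its nodes of state $\sigma_*$ decomposes it into contexts, which we call \emph{blocks}. By \eqref{context}, under $Q_*$ the sub-trees in the holes of the first block are independent with law $Q_*$. So the blocks form a one-type GW tree with independent labels $\bb$ of law $\pi(\bb)=Q_*([\bb])$, a label $\bb$ giving $\nu(\bb)$ children. This tree is a.s. finite, so
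\[
\bar\nu=\sum_\bb\nu(\bb)\pi(\bb)\le1 .
\]

When $\ell=0$, let $\Omega_i$ be the total $\omega$-weight of the trees with root type $i$. Then $Q=Q_*$ is the law of the GW tree with offspring distribution
\begin{equation}\label{q}
q_i(w)=\Omega_i^{-1}\,p_i(w)\,e^{\theta\cdot a(i,w)}\prod_j\Omega_j^{w^{(j)}} .
\end{equation}
This tree is a.s. finite, so the irreducible mean matrix $M_{ij}=\sum_wq_i(w)w^{(j)}$ has finite entries and spectral radius at most $1$. If the spectral radius is $1$, then $q$ is \emph{critical} and $\mE_Q|\tau|=\infty$. Otherwise $q$ is \emph{sub-critical} and $\mE_Q|\tau|<\infty$.

\subsection{Kesten's tree and condensation trees}\label{ss:limits}

Let $q$ be critical or sub-critical. Let $\kappa=(\kappa_i)_{i\in I}$ be finite measures on infinite words, with total masses $|\kappa_i|$, and let $h$ be a positive vector such that
\[
h_i=\sum_jM_{ij}h_j+|\kappa_i| .
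\]
The tree $\tau^*(q,\kappa)$ has normal and special nodes, which reproduce independently as follows.
\begin{itemize}
\item[i)] The root is special and has type $o$.
\item[ii)] Normal nodes reproduce according to $q$ and have normal children.
\item[iii)] With probability $q_i(w)h_{w_m}/h_i$, a special node of type $i$ has the finite word $w=(w_1,w_2,\ldots)$, and only its $m$-th child is special.
\item[iv)] With the remaining probability it has an infinite word, distributed according to $\kappa_i/h_i$, and only normal children.
\end{itemize}
If $q$ is critical, then $\kappa=0$ and $\tau^*(q,0)\in\mT_1$ is the multi-type Kesten tree. If $q$ is sub-critical, then $\kappa\ne0$ determines $h$, and we call $\tau^*(q,\kappa)\in\mT_2$ a \emph{condensation tree}. For one type these are the two trees of \cite{J12}.

Let $\bt$ be finite with root type $o$, and let $u\in\bt$ have type $i$. Let $\mT_+(\bt,u)$ be the open and closed set of trees obtained by grafting any forest at $u$, to the right of its children in $\bt$. Let $E$ be the set of words that start with $w_u$. By the definition,
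\begin{multline}\label{cyl}
\mP\big(\tau^*(q,\kappa)\in\mT_+(\bt,u)\big)\\
=\frac1{h_o}\prod_{v\in\bt\setminus\{u\}}q_{e(v)}(w_v)\,
\Big(\kappa_i(E)+\sum_{w\in E\text{ finite}}q_i(w)\sum_j\big(w^{(j)}-w_u^{(j)}\big)h_j\Big).
\end{multline}
The probabilities of the sets $\mT_+(\bt,u)$ determine a law on $\mT_2$. Indeed, the part of $\mT_+(\bt,u)\cap\mT_2$ where $u$ is infinite is a decreasing limit of countable disjoint unions of such sets, and these parts form a generating $\pi$-system.

For general $\ell$ the law $Q$ need not be a GW law, and we define its Kesten tree through the blocks. For $m\ge0$, let $c_m(\bt)$ be the context obtained by cutting $\bt$ at the nodes of state $\sigma_*$ that have exactly $m$ strict ancestors of state $\sigma_*$. Put $Y_m=\nu(c_m)$. By \eqref{embed}, $Y_0(\bt)\le\sum_{m\le C}Y_m(\tilde\bt)$, so $0<\mE_QY_0<\infty$. If $\bar\nu=1$, then $(Y_m)$ is a martingale under $Q$, and
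\begin{equation}\label{kesten}
\mP\big(c_m(\tau^*(Q))=\bc\big)=\frac{\nu(\bc)\,Q(c_m=\bc)}{\mE_QY_0}
\end{equation}
defines a random tree $\tau^*(Q)\in\mT_1$, the \emph{Kesten tree of $Q$}. If $Q$ is the law of a GW tree with a critical offspring distribution $q$, this is the usual Kesten tree. Indeed, the state $\sigma_*$ occurs infinitely often along the spine of $\tau^*(q,0)$, and this tree starts with $\bc$ with probability proportional to $\nu(\bc)Q([\bc])$.

\section{Tail of additive functionals}\label{sec:tailA}

We first find a tilting under which the conditioning is not exponentially rare.

\begin{lemma}\label{tilt}
The function $\theta\mapsto\theta\cdot\alpha$ attains its maximum on $\{\Omega<\infty\}$. For any maximizer and any regular sequence, $\rho(k_n)=e^{-o(n)}$.
\end{lemma}

\begin{proof}
Put
\[
z(k)=P(\bc_2)\sum_{\bt\in\mT_*}P(\bt)\mathbf 1_{\{A(\bt)+A(\bc_2)=k\}}\le1 .
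\]
Since $(\bt_1,\bt_2)\mapsto\bc_2[\bt_1,\bt_2]$ is injective, \eqref{context} gives the convolution inequality
\begin{equation}\label{super}
z*z\le z .
\end{equation}
So $S=\{z>0\}$ is a semigroup. It is contained in $\Lambda$, because $A(\bt)+A(\bc_2)=A(\bc_2[\bt,\bt_0])-A(\bt_0)$. It generates $\Lambda$, because $A(\bt)-A(\bt')=A(\tilde\bt)-A(\tilde\bt')$ when $\bt$ and $\bt'$ have the same state. By \eqref{embed}, $S$ and the set of all values of $A$ lie within bounded distance of each other. Hence $\cC$ is the closure of the convex cone $\cC_0$ generated by $S$, and $\alpha$ is in the relative interior of $\cC_0$.

For $x\in\cC_0$, let $\Phi(x)$ be the supremum of $\sum_r\lambda_r\log z(x_r)$ over the finite representations $x=\sum_r\lambda_rx_r$ with $\lambda_r\ge0$ and $x_r\in S$. The function $\Phi$ is finite, concave and positively homogeneous. So it has a supergradient $-\theta$ at $\alpha$, and by homogeneity $\Phi(x)\le-\theta\cdot x$ on $\cC_0$, with equality at $\alpha$. In particular $z(k)e^{\theta\cdot k}\le1$ for all $k$. Let $g$ be the restriction of $z(k)e^{\theta\cdot k}$ to a finite set. By \eqref{super}, $g^{*m}\le1$, and $g^{*m}$ is supported on $O(m^d)$ points. Thus $(\sum g)^m=O(m^d)$, so $\sum g\le1$. Hence $\sum_kz(k)e^{\theta\cdot k}\le1$, and $\Omega(\theta)<\infty$ by \eqref{embed}.

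Next let $k_n'=k_n+A(\bc_2)\in\Lambda$. We claim that
\begin{equation}\label{lower}
\liminf_n n^{-1}\log z(k'_n)\ge\Phi(\alpha).
\end{equation}
Take a finite subset of $S$ that generates $\Lambda$. Subtracting a small multiple of its sum from $\alpha$ leaves a point of $\cC_0$. So there is a finite set $S_0\subset S$ that generates $\Lambda$ and satisfies $\alpha=\sum_{x\in S_0}\gamma_xx$ with all $\gamma_x>0$. Fix $\varepsilon\in(0,1)$ and a representation $\alpha=\sum_r\lambda_rx_r$ as above. The vector
\[
k_n'-\sum_r\lfloor(1-\varepsilon)n\lambda_r\rfloor x_r-\sum_{x\in S_0}\lfloor\varepsilon n\gamma_x\rfloor x
\]
belongs to $\Lambda$ and is $o(n)$, so it is an integer combination of $S_0$ with coefficients $o(n)$. For large $n$ we can therefore write $k_n'$ as a sum of $\lfloor(1-\varepsilon)n\lambda_r\rfloor$ copies of each $x_r$ and at most $C\varepsilon n$ elements of $S_0$. By \eqref{super}, the left side of \eqref{lower} is at least $(1-\varepsilon)\sum_r\lambda_r\log z(x_r)-C\varepsilon$. This proves the claim.

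If $\Omega(\theta')<\infty$, then $z(k)e^{\theta'\cdot k}$ is bounded, and \eqref{lower} gives $\theta'\cdot\alpha\le-\Phi(\alpha)=\theta\cdot\alpha$. So $\theta$ is a maximizer. For any maximizer $\theta$, the probability $\rho(k_n)$ is a constant times $z(k_n')e^{\theta\cdot k_n'}$, and \eqref{lower} gives the last assertion.
\end{proof}

From now on $\theta$ is such a maximizer. Let $N_*(\bt)$ be the number of nodes of state $\sigma_*$.

\begin{lemma}\label{pattern}
There is $\delta>0$ such that, for all $N$, the set $B_N$ of admissible trees with $|\bt|=N$ and $N_*(\bt)\le\delta N$ satisfies $\omega(B_N)\le Ce^{-\delta N}$. When $\ell=0$, the same holds for the number of nodes of any given type. Moreover,
\[
\bar\nu<1\iff\mE_Q|\tau|<\infty\iff\sum_\bt|\bt|\,\omega(\bt)<\infty .
\]
\end{lemma}

\begin{proof}
For each type $i$, fix an admissible tree $\bg_i$ with root type $i$ and two nodes $x_i,y_i$, neither an ancestor of the other, such that $x_i$ has state $\sigma_*$ and $y_i$ has type $i$. An \emph{insertion} at a node $v$ of type $i$ replaces $\cS_v\bt$ with $\bg_i[y_i\leftarrow\cS_v\bt]$. By \eqref{surgery}, it multiplies $\omega$ by at least $1/C$, and it increases $N_*$ by at most $C$.

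Let $m=\lceil\delta N\rceil$ with $N\ge1/\delta$. Take $\bt\in B_N$ and perform insertions at $m$ of its nodes. The resulting tree $\bt'$ has $\omega(\bt')\ge C^{-m}\omega(\bt)$ and $N_*(\bt')\le Cm$. We can recover $\bt$ and the $m$ nodes from $\bt'$ if we know the $m$ inserted copies of the nodes $x_i$ and their indices $i$. These copies have state $\sigma_*$, so there are at most $2^{Cm}|I|^m$ possibilities. Hence
\[
\binom Nm\omega(B_N)\le C^m\,\Omega(\theta),
\]
with $C$ independent of $\delta$. Since $\binom Nm\ge(2\delta)^{-m}$, the first assertion follows for small $\delta$. When $\ell=0$ the argument applies to any type in place of $\sigma_*$.

Finally $\mE_{Q_*}N_*=\sum_{m\ge0}\bar\nu^m$, and $\mE_{Q_*}N_*\le\mE_{Q_*}|\tau|\le\delta^{-1}\mE_{Q_*}N_*+C$. Together with \eqref{embed}, this gives the equivalences.
\end{proof}

The main result of this section is a strong ratio limit theorem.

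\begin{theo}\label{ratio}
Let $(k_n)$ be regular. For every $j\ge1$ and $x\in\Lambda$,
\begin{equation}\label{eq:ratio}
\lim_n\frac{\rho^{*j}\big(k_n+(j-1)A(\bt_0)+x\big)}{\rho(k_n)}=j .
\end{equation}
If $\tau_1,\tau_2$ are independent with law $Q_*$, then for every $x\in\mZ^d$ and $m\ge1$,
\begin{equation}\label{twobig}
\limsup_n\frac{\mP\big(A(\tau_1)+A(\tau_2)=k_n+x,\ |\tau_1|>m,\ |\tau_2|>m\big)}{\rho(k_n)}\le2\,Q_*(|\tau|>m).
\end{equation}
\end{theo}

\begin{proof}
Let $N$ be the number of blocks and $N_\bb$ the number of copies of $\bb$. On $\{A=k_n\}$ the tree has at least $n/C$ nodes, because $a$ is bounded and $\alpha\ne0$. By Lemmas \ref{tilt} and \ref{pattern}, there is $\varepsilon>0$ such that $Q_*(N\ge\varepsilon n\mid A=k_n)\to1$. Under $Q_*$, the blocks in depth-first order are the first $N$ terms of an i.i.d. sequence with law $\pi$. By Hoeffding's inequality, the probability that the frequency of $\bb$ among the first $m$ terms deviates from $\pi(\bb)$ by a fixed amount for some $m\ge\varepsilon n$ is exponentially small in $n$. Since $\rho(k_n)=e^{-o(n)}$, we get $N_\bb/N\to\pi(\bb)$ in probability under $Q_*(\,\cdot\mid A=k_n)$.

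Both $\omega$ and $A$ are functions of $(N_\bb)$. So given these numbers, the conditioned tree is a uniform arrangement of its blocks. Let $\bc$ be a context with state $\sigma_*$ and $j\ge1$ holes, made of $m$ blocks, with $m_\bb$ copies of $\bb$. By Lemma \ref{count} with one type, the probability of $[\bc]$ given $(N_\bb)$ is, for $N>m$,
\[
\frac{j\,(N-m-1)!}{(N-1)!}\prod_\bb N_\bb(N_\bb-1)\cdots(N_\bb-m_\bb+1).
\]
By bounded convergence,
\begin{equation}\label{top}
Q_*([\bc]\mid A=k_n)\to j\prod_\bb\pi(\bb)^{m_\bb}=j\,Q_*([\bc]).
\end{equation}
By \eqref{context}, this says that $\rho^{*j}(k_n-A(\bc))/\rho(k_n)\to j$.

Fill one hole of $\bc_2$ with a tree of $\mT_*$. This gives contexts with $j=1$ whose values $A(\bc)$ run through the set $S$, which generates $\Lambda$. A regular sequence stays regular after a shift by an element of $\Lambda$, so \eqref{eq:ratio} follows for $j=1$. For general $j$, take a context with $j$ holes built from copies of $\bc_2$, and shift $k_n$ by $A(\bc)+(j-1)A(\bt_0)+x\in\Lambda$.

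The probability in \eqref{twobig} vanishes unless $x\in A(\bt_0)+\Lambda$. In that case, for large $n$ it equals
\[
\rho^{*2}(k_n+x)-2\sum_{|\bt|\le m}Q_*(\bt)\,\rho(k_n+x-A(\bt)),
\]
and we apply \eqref{eq:ratio}.
\end{proof}

\begin{remark}
With $j=1$, \eqref{eq:ratio} reads
\[
\frac{\mP(\tau\in\mT_*,\,A(\tau)=k_n+x)}{\mP(\tau\in\mT_*,\,A(\tau)=k_n)}\to e^{-\theta\cdot x},\qquad x\in\Lambda .
\]
So all maximizers $\theta$ agree on $\Lambda$, and the law $Q$ does not depend on the choice of the maximizer.
\end{remark}

\section{Tail of the width}\label{sec:tailW}

In this section there is one type, and $p=(p_0,p_1,\ldots)$ has mean $\mu_p<1$, with $p_0+p_1<1$. Let $f$ be its generating function, $f_j$ the $j$-th iterate, $R$ the radius of convergence, and $\bar F(x)=\sum_{k>x}p_k$. Let $(Z_j)$ be the GW process, started from $k$ individuals under $\mP_k$. The width is $W=\sup_jZ_j$, and we put $G_k(x)=\sum_{j\ge0}\mP_k(Z_j=x)$ for $x\ge1$.

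A positive summable sequence $(b_n)$ is \emph{subexponential} if
\[
\lim_n\frac{b_{n+1}}{b_n}=1\qquad\text{and}\qquad\lim_{m\to\infty}\limsup_n\frac1{b_n}\sum_{y=m}^{n-m}b_yb_{n-y}=0 .
\]
Examples are summable regularly varying sequences and $\exp(-n^\beta)$ with $0<\beta<1$. We consider two cases.
\begin{itemize}
\item[(W1)] There is $s>1$ with $f(s)=s$ and $f''(s)<\infty$. This always holds if $R=\infty$ or $f(R)>R$.
\item[(W2)] Either $R=1$ or $f(R)<R<\infty$, and $(R^n\bar F(n))$ is subexponential.
\end{itemize}

Under (W1), $\hat p_k=p_ks^{k-1}$ is an offspring distribution with generating function $\hat f(x)=f(sx)/s$, mean $\lambda=f'(s)>1$, finite variance, and extinction probability $1/s$. Write $\hat\mP_k$ for the corresponding law. On the first $j$ generations,
\begin{equation}\label{dual}
d\mP_k=s^{k-Z_j}\,d\hat\mP_k .
\end{equation}
Under $\hat\mP_k$, $Z_j/\lambda^j$ converges in $L^2$ to a variable $Y$, which has a continuous positive density $\psi_k$ on $(0,\infty)$; see \cite[Chapters I and II]{AN72}. Let $D=\gcd\{k:p_k>0\}$.

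The next lemma is a local limit theorem of classical type, see \cite{DS76}. We give a proof because we need a bound that is summable in $j$.

\begin{lemma}\label{llt}
Assume {\rm(W1)} and fix $k\ge1$. There is $\delta\in(0,1)$ such that for all $j,x\ge1$,
\[
x\,\hat\mP_k(Z_j=x)\le C\min(x/\lambda^j,\lambda^j/x)^\delta .
\]
If $j\to\infty$, $D\mid x$ and $x/\lambda^j\to y\in(0,\infty)$, then $x\,\hat\mP_k(Z_j=x)\to Dy\psi_k(y)$.
\end{lemma}

\begin{proof}
Put $\varphi_j(t)=\hat f_j(e^{it})^k-s^{-k}$. We first show that for $0<|t|\le\pi/D$ and $r=0,1,2$,
\begin{equation}\label{fourier}
|\varphi_j^{(r)}(t)|\le C\lambda^{jr}(1+\lambda^j|t|)^{-r-\delta}.
\end{equation}
Let $l\ge1$ be minimal with $\lambda^l|t|\ge1$, so that $\lambda^l|t|\le\lambda\pi$. For $j\le l$, \eqref{fourier} follows from $\hat\mE_kZ_j^r\le C\lambda^{jr}$.

For $j>l$, note that $|\hat f_l(e^{it})|$ is bounded away from $1$, uniformly in $t$. For small $t$ this holds because $Z_l/\lambda^l\to Y$ and $Y$ is non-lattice. The other $t$ involve finitely many $l$, and each $Z_l$ has span $D$. On each disc of radius less than $1$, $\hat f_m\to1/s$ uniformly at a geometric rate, since $\hat f'(1/s)=\mu_p<1$ and $|\hat f_m(\zeta)-\hat f_m(0)|\le\hat f_m(|\zeta|)-\hat f_m(0)$. By Cauchy's estimates, the first two derivatives of $\hat f_m^k$ also decay geometrically. The chain rule applied to $\hat f_j=\hat f_{j-l}\circ\hat f_l$ now gives $|\varphi_j^{(r)}(t)|\le C\lambda^{lr}\lambda^{-\delta(j-l)}$ for some $\delta\in(0,1)$, which is \eqref{fourier}.

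For $x\ge1$ with $D\mid x$,
\[
\hat\mP_k(Z_j=x)=\frac D{2\pi}\int_{-\pi/D}^{\pi/D}e^{-itx}\varphi_j(t)\,dt,
\]
and the integrand is periodic. Two integrations by parts bound this by $C\lambda^j/x^2$. Splitting at $|t|=1/x$ and integrating by parts once on $\{|t|>1/x\}$ bounds it by $Cx^{-1}(x/\lambda^j)^\delta$. For the limit, integrate by parts once and substitute $t=v/\lambda^j$. By \eqref{fourier} and dominated convergence,
\[
x\,\hat\mP_k(Z_j=x)\to\frac D{2\pi}\int_\mR e^{-ivy}\,\hat\mE_k[Ye^{ivY}]\,dv=Dy\psi_k(y).\qedhere
\]
\end{proof}

By the lemma, $y\psi_k(y)\le C\min(y,1/y)^\delta$. Hence
\[
V_k(y)=\sum_{j\in\mZ}y\lambda^j\,\psi_k(y\lambda^j)
\]
is continuous and positive on $(0,\infty)$, and $V_k(\lambda y)=V_k(y)$. The tail of $W$ for light-tailed $p$ was studied by Nerman \cite{N77}, and the Green function of a super-critical process by Dubuc \cite{D70}. What we need from part (i) below is the exact dependence on $k$.

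\begin{theo}\label{tailW}
{\rm(i)} Under {\rm(W1)}, for each $k\ge1$, as $n\to\infty$,
\[
\mP_k(W>n)\sim\frac{Ds^kV_k(n)}n\sum_{x>n,\ D\mid x}s^{-x}.
\]
{\rm(ii)} Under {\rm(W2)}, $\chi=\sum_{j\ge0}f_j'(f(R))$ is finite, and $\mP_1(W>n)\sim\chi\,\bar F(n)$.
\end{theo}

\begin{proof}
(i) By \eqref{dual}, Lemma \ref{llt} and dominated convergence, applied along sequences on which $\log x$ converges modulo $\log\lambda$, we have
\[
G_k(x)\sim Ds^{k-x}V_k(x)/x\qquad\text{as }x\to\infty,\ D\mid x .
\]
So $\sum_{x>n}G_k(x)$, the expected number of generations larger than $n$, has the stated asymptotics. By the Markov property,
\[
0\le\sum_{x>n}G_k(x)-\mP_k(W>n)\le\sum_{x>n}G_k(x)\sum_{j\ge1}\mP_x(Z_j>n).
\]
We have $\mP_x(Z_j>n)\le x\mu_p^j/n$. By the law of large numbers, this probability tends to $0$ when $j\ge1$ and $x-n$ are fixed. So the right side is $o(s^{-n}/n)$ by dominated convergence.

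(ii) We use two known facts. First, if a law $(b_n)$ on the non-negative integers is asymptotically proportional to a subexponential sequence, then $b^{*z}_n\sim zb_n$, and for each $\varepsilon>0$, $b^{*z}_n\le C_\varepsilon(1+\varepsilon)^zb_n$ for all $z$ and all large $n$; see \cite{AFK03}. Second, if $(\bar F(n))$ is subexponential, that is, if $p$ is in the class $\mathcal S^*$, then $\mP_z(Z_1>n)\sim z\bar F(n)$, and for each $\gamma>\mu_p$,
\begin{equation}\label{DFK}
\mP_z(Z_1>n)\le C_\gamma\,z\,\bar F(n-\gamma z)\qquad\text{for all }z,n\ge1 .
\end{equation}
The bound is \cite[Theorem 2]{DFK10}, applied to the offspring variables minus $\gamma$.

If $R>1$, then $p_n\sim(R-1)\bar F(n)$, so the first fact applies to the law $p_nR^n/f(R)$. Thus in both cases $\mP_z(Z_1>n)\sim zf(R)^{z-1}\bar F(n)$. Decomposing at the first generation larger than $n$,
\begin{equation}\label{first}
\begin{split}
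\mP_1(W>n)&=\sum_{z=1}^n\sum_{j\ge0}\mP_1\Big(Z_j=z,\ \max_{i\le j}Z_i\le n\Big)\mP_z(Z_1>n)\\
&\le\sum_{z=1}^nG_1(z)\,\mP_z(Z_1>n).
\end{split}
\end{equation}
Put $v_n=\mP_1(W>n)/\bar F(n)$. Since $\chi=\sum_zG_1(z)zf(R)^{z-1}$, Fatou's lemma gives $\liminf v_n\ge\chi$.

Suppose that $R>1$, and take $x\in(f(R),R)$. By convexity $f_j(x)\to1$ geometrically, and so does $f_j(0)$. Hence $\sum_zG_1(z)x^z=\sum_j(f_j(x)-f_j(0))<\infty$. The first fact gives $\mP_z(Z_1>n)\le Cx^z\bar F(n)$ for large $n$, and we conclude by dominated convergence.

Suppose that $R=1$, so that $\chi=1/(1-\mu_p)$. Take $\mu_p<\gamma<\gamma'<1$. For large $z$, \eqref{DFK} gives
\[
\mP_z(Z_1>n)\le C\sum_{\gamma z\le y\le\gamma'z}\bar F(n-y).
\]
By the Markov property at the first visit to $(y,y/\gamma]$ and Markov's inequality,
\[
\sum_{y<z\le y/\gamma}G_1(z)\le\mP_1(W>y)\sum_{j\ge0}\mu_p^j/\gamma\le Cv_y\bar F(y).
\]
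Use these two bounds for the terms $z>m$ of \eqref{first}, with $m$ large and fixed. We get
\[
v_n\le\chi+o(1)+\frac C{\bar F(n)}\Big(\max_{y<n}v_y\Big)\sum_{\gamma m\le y\le\gamma'n}\bar F(y)\bar F(n-y).
\]
By (W2), for every $\varepsilon>0$ we have $v_n\le\chi+\varepsilon+\varepsilon\max_{y<n}v_y$ for all large $n$. So $(v_n)$ is bounded, and then $\limsup v_n\le\chi$.
\end{proof}

\section{Main results}\label{sec:main}

\begin{theo}\label{MainA}
Assume {\rm(H)}. Let $A$ be an additive functional with a bounded local toll, and let $(k_n)$ be a regular sequence with direction $\alpha$. Let $Q$ be the tilted law given by a maximizer of $\theta\cdot\alpha$ on $\{\Omega<\infty\}$.
\begin{itemize}
\item[(i)] If $\mE_Q|\tau|=\infty$, then $\dist(\tau\mid A(\tau)=k_n)\to\dist(\tau^*(Q))$.
\item[(ii)] If $\mE_Q|\tau|<\infty$, then under every limit point of $\dist(\tau\mid A(\tau)=k_n)$, a.s. the tree has exactly one infinite node and no infinite spine.
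\end{itemize}
\end{theo}

\begin{proof}
Let $T_n$ have the conditional law, which is $Q(\,\cdot\mid A=k_n)$ by \eqref{same}.

(i) By Lemma \ref{pattern}, $\bar\nu=1$. Fix $m$ and a value $\bc$ of $c_m$ with positive $Q$-probability and $j$ holes. Then $A(\bc)+(j-1)A(\bt_0)\in\Lambda$, and Theorem \ref{ratio} gives
\begin{equation}\label{point}
\frac{Q(c_m=\bc,\ A=k_n)}{\rho(k_n)}=Q(c_m=\bc)\,\frac{\rho^{*j}(k_n-A(\bc))}{\rho(k_n)}\to j\,Q(c_m=\bc).
\end{equation}
For $j=0$ this is trivial. We check that no mass escapes. The same limits hold for $Q_*$, where they sum to $\bar\nu^m=1$. So for every $m$ and every regular sequence, $c_m$ is tight under $Q_*(\,\cdot\mid A=k_n)$. By \eqref{embed}, $|c_m(\bt)|\le|c_{m'}(\tilde\bt)|$ for a fixed $m'\ge m$, and so
\[
Q(|c_m|>N,\ A=k_n)\le C\sum_{x\in\Lambda,\ |x|\le C}Q_*(|c_{m'}|>N,\ A=k_n+x).
\]
Since $\rho(k_n+x)\sim\rho(k_n)$, we may sum \eqref{point} over $\bc$. This gives $Q(A=k_n)/\rho(k_n)\to\mE_QY_0$. By \eqref{kesten}, $c_m(T_n)$ converges in distribution to $c_m(\tau^*(Q))$. As $c_m$ determines $r_m$, the local convergence follows.

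(ii) Let $T$ be the limit in distribution of a subsequence. It is a.s. infinite, since $|T_n|\to\infty$. For each type $i$ fix an admissible tree $\bs_i$ with root type $i$. If $u\in\bt$ has type $i$, split $\bt$ into
\[
\bt_1=\bt[u\leftarrow\bs_i]\qquad\text{and}\qquad\bt_2=\cS_u\bt .
\]
For fixed $u$ this splitting is injective. By \eqref{surgery}, uniformly in $\bt$ and $u$,
\begin{equation}\label{split}
\omega(\bt)\le C\omega(\bt_1)\omega(\bt_2),\qquad|A(\bt)-A(\bt_1)-A(\bt_2)|\le C .
\end{equation}
Embed both pieces in $\mT_*$ by \eqref{embed}. Then \eqref{same} and \eqref{twobig} give
\[
\limsup_n\mP\big(u\in T_n,\ |\cS_uT_n|>m,\ |T_n|-|\cS_uT_n|>m\big)\le C\,Q_*(|\tau|>m).
\]
Having more than $m$ nodes both inside and outside the sub-tree above $u$ is an open condition. Letting $m\to\infty$, we see that a.s., whenever $\cS_uT$ is infinite, the rest of $T$ is finite.

Hence $\Gamma=\{u\in T:\cS_uT\text{ is infinite}\}$ is a path from the root. If $\Gamma$ is finite, its last node is the only infinite node of $T$, and there is no infinite spine. So it suffices to show that $\mE|\Gamma|<\infty$.

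Fix $u$ and a finite tree $\bt_1$ with $\cS_u\bt_1=\bs_i$ for some $i$. Let $B(\bt_1,u)$ be the open and closed set of trees of the form $\bt_1[u\leftarrow\bs]$, with $\bs$ arbitrary of root type $i$. By \eqref{split}, \eqref{embed} and \eqref{same},
\[
\mP(T_n\in B(\bt_1,u))\le C\omega(\bt_1)\sum_{|x|\le C}\frac{\rho(k_n-A(\bt_1)+x)}{\rho(k_n)} .
\]
Each ratio is zero or tends to $1$, by Theorem \ref{ratio}. So $\mP(T\in B(\bt_1,u))\le C\omega(\bt_1)$, with $C$ independent of $\bt_1$ and $u$. If $u\in\Gamma$, then a.s. $T$ belongs to one of the sets $B(\bt_1,u)$. Summing over $\bt_1$ and $u$,
\[
\mE|\Gamma|\le C\sum_{\bt_1}|\bt_1|\,\omega(\bt_1),
\]
which is finite by Lemma \ref{pattern}.
\end{proof}

\begin{remark}
Let $p$ be critical, and let $A$ count the nodes with some local property that occurs with positive probability. Then $\mE A(\tau)=\infty$, so $\theta=0$. If $\Lambda=\mZ$, then $Q$ is the law of $\tau$, and $\dist(\tau\mid A(\tau)=n)$ converges to the law of the usual Kesten tree. This answers the question of \cite{H22} for exact conditionings on all aperiodic local counts.
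\end{remark}

We now describe the condensation when $\ell=0$, with $q$ given by \eqref{q}. Let $x$ be a probability vector on $I$. We call the pair $(i,x)$ \emph{heavy} if there are vectors $m_n$ of non-negative integers, with sums $|m_n|\to\infty$ and $m_n/|m_n|\to x$, such that a word with law $q_i$ has letter counts $m_n$ with probability $e^{-o(|m_n|)}$. If $q$ is sub-critical, let $g(x)\in\mR^d$ be the expectation of $A$ for the GW tree with offspring distribution $q$ whose root type has law $x$.

\begin{theo}\label{MainB}
In the setting of Theorem \ref{MainA}, suppose that $\ell=0$.
\begin{itemize}
\item[(i)] If $q$ is critical, then $\dist(\tau\mid A(\tau)=k_n)\to\dist(\tau^*(q,0))$.
\item[(ii)] If $q$ is sub-critical, then every limit point is the law of a condensation tree $\tau^*(q,\kappa)$.
\item[(iii)] In case {\rm(ii)}, suppose that $q_i(w)$ does not depend on the order of the letters of $w$, and that there are finitely many heavy pairs $(i_r,x_r)$. If there is only one, or if the vectors $g(x_r)$ are linearly independent, then $\dist(\tau\mid A(\tau)=k_n)$ converges.
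\end{itemize}
In particular, for one-type trees the limit always exists.
\end{theo}

\begin{proof}
Part (i) is Theorem \ref{MainA}(i).

(ii) Let $N=|T_n|$, and let $N_i$, $K$ and $L$ be as in Lemma \ref{count} for the nodes of $T_n$. By Lemmas \ref{tilt} and \ref{pattern}, $N_i\ge\delta N$ for all $i$ with probability tending to $1$. Under $Q$, the words of the nodes of type $i$, in depth-first order, form the beginning of an i.i.d. sequence. As in the proof of Theorem \ref{ratio}, their empirical law in $T_n$ converges in probability to $q_i$. Consider the measures
\[
\eta^n_{ij}=\frac1{N_i}\sum_{v\in T_n,\ e(v)=i}w_v^{(j)}\,\delta_{w_v}
\]
on the compact set of words. Their masses $K_{ij}/N_i$ are at most $N/N_i$. So any subsequence has a further subsequence along which $(N_i/N,\eta^n_{ij})_{i,j}$ converges in distribution to some $(\beta_i,\eta_{ij})_{i,j}$, with $\beta_i\ge\delta$. By Skorokhod's representation we may assume that all these convergences hold a.s.

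For finite $w$ we have $\eta_{ij}(\{w\})=q_i(w)w^{(j)}$. So the matrix $\bar M$ of the total masses of the $\eta_{ij}$ dominates $M$ and is irreducible. The column sums of $L$ are $\mathbf 1_{\{j=o\}}$, so $\beta\bar M=\beta$. By the Perron-Frobenius theorem there is a unique $h>0$ with $\bar Mh=h$ and $h_o=1$. Let $\kappa_i$ be the restriction of $\sum_jh_j\eta_{ij}$ to infinite words. Then $h_i=\sum_jM_{ij}h_j+|\kappa_i|$. Since $h\ge Mh$ and $h_o=1$, the random vector $h$ is bounded by a constant.

Given the multiset of types and words, $T_n$ is a uniform arrangement of these items. Fix $\bt$, $u$, $i$ and $E$ as in \eqref{cyl}. Let $L'$ be $L$ minus the corresponding matrix of $\bt$. Its column sums vanish, so $\det L'=0$. To build a tree of $\mT_+(\bt,u)$, we choose items for the nodes of $\bt\setminus\{u\}$, then an item with some word $w\in E$ for $u$, and arrange the other items in a forest. The matrix of this forest is $L'$ with $(w^{(j)}-w_u^{(j)})_j$ added to row $i$. By linearity in this row, its determinant is exactly
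\[
\sum_j\big(w^{(j)}-w_u^{(j)}\big)\operatorname{Cof}_{ij}(L').
\]
Adding all other rows of $L$ to row $i$ shows that $\det L=\operatorname{Cof}_{io}(L)$. Both $L/N$ and $L'/N$ converge to $\operatorname{diag}(\beta)(\mathrm{Id}-\bar M)$. The left and right kernels of this matrix are spanned by $(1,\ldots,1)$ and $h$, so its $(i,j)$ cofactor is a non-zero constant times $h_j$. Hence $\operatorname{Cof}_{ij}(L')/\det L\to h_j$. By Lemma \ref{count}, the conditional probability of $\mT_+(\bt,u)$ converges to
\[
\prod_{v\in\bt\setminus\{u\}}q_{e(v)}(w_v)\ \sum_jh_j\big(\eta_{ij}(E)-w_u^{(j)}q_i(E)\big).
\]
This is the right side of \eqref{cyl}, which is linear in $(h,\kappa)$ when $h_o=1$. Taking expectations, the limit point agrees with the law of $\tau^*(q,\mE\kappa)$ on all the sets $\mT_+(\bt,u)$. Both laws are carried by $\mT_2$, by Theorem \ref{MainA}(ii), so they are equal.

(iii) Call $(w^{(j)}/|w|)_j$ the direction of $w$. Let $F$ be a closed set of directions $x$ for which $(i,x)$ is not heavy. By compactness, $|w|\mathbf 1\{w\text{ has direction in }F\}$ has an exponential moment under $q_i$. So by Chernoff's bound and Lemma \ref{tilt}, for each $\varepsilon>0$ there is $m$ with the following property. With probability tending to $1$, the words of type $i$ nodes that are longer than $m$ and have direction in $F$ have total length at most $\varepsilon N$.

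Let $m$ tend to infinity slowly with $n$. The words of length at most $m$ contribute $\beta_iM_{ij}+o(1)$ to $K_{ij}/N$. Apart from a total length $o(N)$, the longer words belong to nodes of some type $i_r$ and have direction $x_r+o(1)$. Along a further subsequence, let $b_r\ge0$ be the limit of the total length of the words attached in this way to the pair $(i_r,x_r)$, divided by $N$. Then
\[
\beta_i\bar M_{ij}=\beta_iM_{ij}+\sum_{r:\,i_r=i}b_rx_r(j),\qquad\text{and so}\qquad\beta=\sum_rb_rx_r(\mathrm{Id}-M)^{-1}.
\]
Since $a$ is bounded,
\[
\frac{k_n}N\to\sum_i\beta_i\sum_wq_i(w)a(i,w)=\sum_rb_r\,g(x_r).
\]
So $\sum_rb_rg(x_r)$ is a multiple of $\alpha$. Under either hypothesis, $(b_r)$ is thus determined up to a scalar, and the scalar is fixed by $\sum_i\beta_i=1$. Therefore $b$, $\beta$, $\bar M$ and $h$ are deterministic and do not depend on the subsequence. Finally, given their letter counts, the words of $T_n$ are ordered uniformly at random. Hence
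\[
\mE\kappa_i=\frac1{\beta_i}\sum_{r:\,i_r=i}b_r\,(x_r\cdot h)\;x_r^{\otimes\mN^*},
\]
and there is only one limit point. The formula for $\beta$ also shows that a heavy pair exists when $q$ is sub-critical. With one type there is then exactly one.
\end{proof}

\begin{remark}
For one type and $A$ the vector of the numbers of nodes with out-degrees in given sets, Theorem \ref{MainB} gives convergence to the condensation tree whenever $q$ is not critical. This is the conjecture of \cite{ABD26}, for interior directions. Directions on the boundary of $\cC$ are not treated here. Some of them are studied in \cite{ABD26}, where it is shown that the way in which $k_n$ approaches the boundary matters.
\end{remark}

\begin{remark}\label{rem:example}
Convergence can fail in Theorem \ref{MainB}(ii). Take a one-type law $p$ with mean $\mu_p<1$, $p_0>1/2$, $p_1>0$ and $p_k\sim Ck^{-4}$. Let $B_1=\bigcup_m[(2m)!,(2m+1)!)$, and let $B_2$ be its complement. A node of type $i\in\{1,2\}$ has one child with probability $p_1$, has $k\ge2$ children with probability $2p_k\mathbf 1_{\{k\in B_i\}}$, and is a leaf otherwise. Children receive independent uniform types. If the root type is also uniform, the tree without its types is a GW tree with law $p$.

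Condition on total progeny $n$. By \cite[Theorems 1 and 2]{Ko15}, the maximal out-degree divided by $n$ tends to $1-\mu_p$ in probability, and the position of the node that attains it is tight. So the infinite node of the limit has type $1$ a.s. along one subsequence, and type $2$ a.s. along another. The same holds for a fixed root type, because the root has a given type and one child with probability tending to $p_1/2$.
\end{remark}

We turn to the width, with the notation of Section \ref{sec:tailW}. Under (W1), for $y>0$ let $\hat\tau^y$ be the GW tree with law $\hat p$ conditioned on $Y=y$. Abraham and Delmas \cite{AD19} showed that this tree is well defined, that $Z_m(\hat\tau^y)/\lambda^m\to y$ a.s., and that it is locally finite, with
\[
\mP(r_m(\hat\tau^y)=\bt)=\hat\mP_1(r_m(\tau)=\bt)\,\frac{\lambda^m\psi_z(\lambda^my)}{\psi_1(y)},\qquad z=Z_m(\bt)\ge1 .
\]
Let $\tau^{[y]}$ be the mixture of the trees $\hat\tau^{y\lambda^j}$, $j\in\mZ$, with weights $y\lambda^j\psi_1(y\lambda^j)/V_1(y)$. It is the super-critical tree conditioned on $Y\in y\lambda^{\mZ}$. The laws of $\tau^{[y]}$, $y\in[1,\lambda)$, are mutually singular.

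Under (W2) we define a tree $\tau^{(R)}$ in three steps.
\begin{itemize}
\item[i)] Choose $J\ge0$, a finite tree $\bt$ of height $J$, and a node $u\in\bt$ at height $J$, with probability $\chi^{-1}\,\mP_1(r_J(\tau)=\bt)\,f(R)^{Z_J(\bt)-1}$.
\item[ii)] Give $u$ infinitely many children. Give the other nodes at height $J$ independent numbers of children with law $p_kR^k/f(R)$.
\item[iii)] Graft independent GW trees with law $p$ at all nodes at height $J+1$.
\end{itemize}
For $R=1$ we have $\chi^{-1}=1-\mu_p$, and $\tau^{(1)}$ is the usual condensation tree of $p$.

\begin{theo}\label{MainC}
Let $\tau$ be a sub-critical one-type GW tree with $p_0+p_1<1$.
\begin{itemize}
\item[(i)] Under {\rm(W1)}, $\dist(\tau\mid W>n)$ does not converge. It converges along a subsequence if and only if $\log n$ converges modulo $\log\lambda$ along this subsequence. If $\log n\to\log y$ modulo $\log\lambda$, the limit is $\dist(\tau^{[y]})$.
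\item[(ii)] Under {\rm(W2)}, $\dist(\tau\mid W>n)\to\dist(\tau^{(R)})$.
\end{itemize}
\end{theo}

\begin{proof}
(i) Let $\bt$ be finite of height $m$, with $z=Z_m(\bt)$, and let $n>|\bt|$. By the branching property, Theorem \ref{tailW} and \eqref{dual},
\[
\mP_1(r_m(\tau)=\bt\mid W>n)=\mP_1(r_m(\tau)=\bt)\frac{\mP_z(W>n)}{\mP_1(W>n)}\sim\hat\mP_1(r_m(\tau)=\bt)\frac{V_z(n)}{V_1(n)} .
\]
If $\log n\to\log y$ modulo $\log\lambda$, this converges to
\[
\hat\mP_1(r_m(\tau)=\bt)\,\frac{V_z(y)}{V_1(y)}=\mP(r_m(\tau^{[y]})=\bt).
\]
These limits sum to $1$, so we have local convergence to $\tau^{[y]}$. Every point of the circle $\mR/(\log\lambda)\mZ$ is a limit point of $\log n$, and different points give different laws. The other assertions follow.

(ii) Fix an outcome $(J,\bt,u,(k_v))$ of steps i) and ii), where $v$ runs through the nodes at height $J$ other than $u$. Let $E_n$ be the event that $r_J(\tau)=\bt$, each $v$ has $k_v$ children, and $Z_{J+1}>n$. Then $E_n\subset\{W>n\}$, and by (W2) and Theorem \ref{tailW},
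\[
\begin{split}
\mP_1(E_n\mid W>n)&=\frac{\bar F(n-\sum_vk_v)}{\mP_1(W>n)}\,\mP_1(r_J(\tau)=\bt)\prod_vp_{k_v}\\
&\to\frac1\chi\,\mP_1(r_J(\tau)=\bt)\prod_vp_{k_v}R^{k_v}.
\end{split}
\]
The limit is the probability of this outcome for $\tau^{(R)}$. Given $E_n$, the out-degree of $u$ tends to infinity, and the sub-trees above height $J+1$ are independent GW trees with law $p$. For any finite set of outcomes, the events $E_n$ are disjoint when $n$ is large. Since the limiting probabilities sum to $1$, the convergence follows.
\end{proof}

\begin{remark}
Under (W2) with $R=1$, Theorem \ref{tailW} and \cite{H17} show that the width and the maximal out-degree have equivalent tails. So the two conditionings are asymptotically the same in total variation. Theorem \ref{MainC} leaves out the boundary case $f(R)=R>1$ with $f''(R)=\infty$, and the laws with $R=1$ or $f(R)<R$ whose tails fail the regularity condition in (W2). We do not treat the version of the problem for L\'evy trees, which is also posed in \cite{H22}.
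\end{remark}

\end{document}
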